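# Rigidity of polynomial continued fractions, and the Jacobi classification of the Graham–Knuth–Patashnik recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salas and Sokal determined, by a computer-assisted search, the Graham–Knuth–Patashnik (GKP) recurrences that have a Stieltjes continued fraction with polynomial coefficients. We extend their theorem to Jacobi fractions and to all first-order polynomial differential recurrences $P_{n+1}=DP_n+LP_n$, of any degree and in any number of variables. A nonterminating fraction either has coefficients with infinitely many distinct poles, or has polynomial coefficients given by one explicit formula. For the GKP recurrence and its eight-parameter extension we give explicit lists, which include terminating fractions, and a sharp finite test. This solves the J-fraction problem of Salas and Sokal. No computer calculation is used.

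## 1. Introduction

S-fractions and J-fractions are the formal power series

$$
\cfrac{1}{1-\cfrac{c_1t}{1-\cfrac{c_2t}{1-\cdots}}},
\qquad
\cfrac{1}{1-e_0t-\cfrac{f_1t^2}{1-e_1t-\cfrac{f_2t^2}{1-\cdots}}}.
$$

A fraction *terminates* at its first vanishing $c_i$ or $f_n$, and later coefficients are then disregarded. Over a field, the series determines the remaining coefficients.

Consider the recurrence

$$
\begin{aligned}
T(n,k)={}&(\alpha n+\beta k+\gamma)T(n-1,k)+(\alpha' n+\beta' k+\gamma')T(n-1,k-1)\\
&+\sigma(n-k+1)T(n-1,k-2)+\tau(k+1)T(n-1,k+1)
\end{aligned}\tag{1}
$$

with $T(0,k)=\delta_{k0}$, and its generating function $\sum T(n,k)x^kt^n$. The case $\sigma=\tau=0$ is the GKP recurrence, with parameters $\mu=(\alpha,\beta,\gamma,\alpha',\beta',\gamma')\in\mathbb C^6$.

### Previous results

Salas and Sokal [7, Theorem 3.1] proved that the GKP generating function has a nonterminating S-fraction over $\mathbb C[x]$ only if $\mu$ lies in one of ten explicit families, and that each family has a polynomial S-fraction. Their supplement lists the terminating cases.

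Every S-fraction contracts to a J-fraction, so the J-fraction problem is more general. For it, [7] gives examples and two conjectural families, and leaves the classification open [7, §6.1]. The extension to (1) is posed in [7, §6.3]. Zhu [9, 10] treated further special cases of (1) by continued fractions. Maier [3] found closed exponential generating functions for several classes of GKP arrays. I know of no earlier necessity theorem for the J-fraction problem, or for (1) with $(\sigma,\tau)\ne(0,0)$.

The link between J-fractions and the Toda chain is classical; see [6]. The fractions (3) below belong to Meixner's class of orthogonal polynomials [4]. The corresponding Toda solutions were characterized by a Lie-algebra symmetry in [8], and by a polynomial ansatz equivalent to separation of variables in [5]. Our contribution is that this form is forced by the absence of poles alone.

### New results

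Let $R=\mathbb C[x_1,\dots,x_d]$, with fraction field $F$. Let $D$ be any $\mathbb C$-derivation of $R$, and let $L\in R$. Put

$$
P_0=1,\qquad P_{n+1}=DP_n+LP_n,\qquad G=\sum_{n\ge0}P_nt^n .
$$

The series $G$ always has a J-fraction over $F$ (Lemma 1). Call $(D,L)$ a *Meixner pair* if some $K\in R$ satisfies

$$
D^2L=K\,DL,\qquad D^2K=K\,DK. \tag{2}
$$

If $DL\neq0$, the only candidate is $K=D^2L/DL$, so this is checked by a direct calculation. A family of elements of $F$ *has finitely many poles* if only finitely many irreducible polynomials, up to scalars, divide their reduced denominators.

**Theorem A.** *A Meixner pair has the polynomial J-fraction*

$$
e_n=L+nK,\qquad f_n=n\,DL+\binom n2 DK. \tag{3}
$$

*Conversely, if the J-fraction of $G$ does not terminate and the $e_n$ have finitely many poles, then $(D,L)$ is a Meixner pair. In particular this holds if the $e_n$ are polynomials.*

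**Theorem B.** *If $u,v\in R$ satisfy*

$$
DL=Lv,\qquad Du=Dv=uv, \tag{4}
$$

*then $G$ has the S-fraction $c_{2n-1}=L+(n-1)u$, $c_{2n}=nv$. Conversely, every nonterminating S-fraction of $G$ whose coefficients have finitely many poles arises in this way.*

These theorems cover every recurrence $p_{n+1}=(na+b)p_n+wp_n'$, $p_0=1$, with arbitrary $a,b,w\in\mathbb C[x]$. Take $D=yw\,\partial_x+ay^2\partial_y$ and $L=by$; then $P_n=y^np_n(x)$. Hence they cover $T(n,k)=\sum_{j=0}^{s}(\alpha_jn+\beta_jk+\gamma_j)T(n-1,k-j)$ for every $s$. The recurrence of [7] is $s=1$.

For (1) we use instead $P_n=\sum_kT(n,k)x^ky^{n-k}$. Comparing coefficients shows that (1) is $P_{n+1}=DP_n+LP_n$ with

$$
\begin{gathered}
Dx=(\alpha'+\beta')x^2+(\alpha+\beta)xy+\tau y^2,\qquad
Dy=\sigma x^2+\alpha'xy+\alpha y^2,\\
L=(\alpha'+\beta'+\gamma')x+(\alpha+\gamma)y .
\end{gathered}\tag{5}
$$

Let $\Lambda=\mathbb Cx\oplus\mathbb Cy$. In the following five types, $c\in\mathbb C$, $\ell\in\Lambda$, and $A$ is a linear map $\Lambda\to\Lambda$ extended to a derivation.

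| Type | Condition | $K$ |
|---|---|---|
| I | $DL=cL^2$ | $2cL$ |
| II | $D=Q\,\partial$, with $Q$ a quadratic form and $\partial\in\mathbb C\partial_x+\mathbb C\partial_y$ | $\partial Q$ |
| III | $D=\ell\,(x\partial_x+y\partial_y)$ | $2\ell$ |
| IV | $D=\ell A$, $\operatorname{tr}A=0$, $L=cA\ell$ | $2A\ell$ |
| V | $D=\ell A$, $\operatorname{tr}A=0$, $AL=cL\ne0$ | $(A+c)\ell$ |

**Theorem C.** *For the J-fraction of the generating function of (1), terminating or not, the following are equivalent.*

*(a) All $e_n$ and $f_n$ are polynomials in $x$, of degree at most $1$ and $2$ respectively.*

*(b) The $e_n$ with $n\le5$ are polynomials in $x$ of degree at most $1$.*

*(c) The pair (5) has one of the types I–V.*

*The degree restrictions may be omitted from (a) and (b) if $\sigma=0$, and from (a) if the fraction does not terminate. The number $5$ cannot be replaced by $4$, even for the GKP recurrence.*

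The *dual* of $\mu$ is $(\alpha'+\beta',-\beta',\gamma',\alpha+\beta,-\beta,\gamma)$. It corresponds to exchanging $x$ and $y$.

**Theorem D.** *The GKP generating function has a J-fraction over $\mathbb C[x]$, terminating or not, if and only if $\mu$ lies in a row of the following table or in the dual of a starred row. All letters in the second column are free complex parameters. The coefficients are given by (3) and (5), at $y=1$.*

| Row | $\mu$ | $K$ |
|---|---|---|
| 0 | $(\alpha,\beta,-\alpha,\alpha',\beta',-\alpha'-\beta')$ | $0$ |
| 2a\* | $(\alpha,-\alpha,-\alpha,\alpha',\beta',\gamma')$ | $2(\alpha'+\beta')x$ |
| 6 | $(\kappa(\alpha'+\beta'),\kappa\beta',\kappa\gamma',\alpha',\beta',\gamma')$ | $2(\alpha'+\beta')(x+\kappa y)$ |
| 7a\* | $(0,\beta,\gamma,0,\beta',\gamma')$ | $2\beta'x+\beta y$ |
| 1c | $(0,\beta,\gamma,\alpha',-\alpha',\gamma')$ | $\alpha'x+\beta y$ |
| 5 | $(\alpha,0,\gamma,\alpha',0,\gamma')$ | $2(\alpha'x+\alpha y)$ |
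| 9a\* | $(0,b,(\kappa+1)b,-a,2a,\kappa a)$ | $2(ax+by)$ |
| 10\* | $(0,b,\kappa b,-a,2a,(2\kappa-1)a)$ | $2ax+by$ |
| 11\* | $(0,b,\gamma,-a,2a,-a)$ | $by$ |
| 12 | $(-b,2b,-\kappa b,-a,2a,\kappa a)$ | $2(ax-by)$ |
| 13\* | $(-b,2b,b,-a,2a,\gamma')$ | $2ax$ |

This gives seventeen families. Row 0 has $G=1$, and the next six rows carry their labels from [7]. Rows 10–13 are not among the families of [7]. Row 10 and its dual occur in [10], and the last five rows lie in Maier's secant–tangent class [3]. The new assertion is that the list is complete.

## 2. The Toda equations

In this section we allow $L\in F$. The first lemma is the known Riccati form of the Toda chain [6].

**Lemma 1.** *The series $G$ has a J-fraction over $F$. Up to termination, its coefficients are given by*

$$
f_0=0,\quad e_0=L,\quad f_{n+1}=f_n+De_n,\quad e_{n+1}=e_n+\frac{Df_{n+1}}{f_{n+1}}. \tag{6}
$$

*Proof.* Let $D$ act coefficientwise on $F[[t]]$. Suppose that $G_n\in F[[t]]$ satisfies

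$$
G_n=1+t(D+e_n)G_n+f_nt^2G_n^2, \tag{7}
$$

as $G_0=G$ does. Then $1/G_n=1-e_nt-t^2H$ for some $H\in F[[t]]$. Dividing (7) by $G_n^2$ and substituting gives

$$
H=f_{n+1}+t(D+e_n)H+t^2H^2 .
$$

If $f_{n+1}=0$, this forces $H=0$, and the fraction terminates. Otherwise $G_{n+1}=H/f_{n+1}$ satisfies (7) with index $n+1$. ∎

If $K\in F$ satisfies (2), then the sequences (3) satisfy $Df_n=Kf_n$ and $f_{n+1}-f_n=De_n$. So they are the coefficients of the J-fraction. This proves the first assertion of Theorem A.

For $n\ge1$, before termination, put $K_n=Df_n/f_n=e_n-e_{n-1}$. By (6),

$$
f_n=D(e_0+\dots+e_{n-1}),\qquad f_{n+1}-2f_n+f_{n-1}=DK_n. \tag{8}
$$

Call an irreducible $\pi\in R$ *invariant* if $\pi\mid D\pi$. If $g\in F^\times$ has the factorization $g=c\prod\pi^{m_\pi}$, then

$$
\frac{Dg}{g}=\sum_\pi m_\pi\frac{D\pi}{\pi}. \tag{9}
$$

This gives a fact that we use repeatedly.

**(P)** *The poles of $Dg/g$ are simple, and they are exactly the non-invariant $\pi$ with $m_\pi\neq0$.*

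## 3. Proof of Theorem A

**Proposition 2.** *Let $L\in F$. If the J-fraction does not terminate and the $e_n$ have finitely many poles, then (2) holds for some $K\in F$.*

*Proof.* **Step 1: the $K_n$ and the $f_n$ lie in finite-dimensional spaces.** Let $h$ be the product of the distinct poles of the $e_n$. Choose $\delta\ge0$ with $\deg Dx_i\le\delta$ for all $i$. Since $K_n=e_n-e_{n-1}$, (P) shows that every non-invariant factor of the numerator or denominator of $f_n$ divides $h$. By (9), $hK_n$ is a polynomial of degree at most $\deg h+\delta$.

So all $K_n$ lie in a finite-dimensional $\mathbb C$-space $U\subset F$. By (8), all $f_n$ lie in the finite-dimensional space $W=D(U+\mathbb CL)$.

**Step 2: the $K_n$ take finitely many values.** This is the finiteness of cofactors familiar from the Darboux theory of integrability (cf. [2]); we include a proof. The set

$$
Z=\{([g],[c:k])\in\mathbb P(W)\times\mathbb P(\mathbb C\oplus U): c\,Dg=kg\}
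$$

is cut out by bilinear equations, so it is a projective algebraic set. We have $c\neq0$ on $Z$, since $F$ has no zero divisors. Thus $k/c$ defines a morphism from $Z$ to the affine space $U$. Such a morphism is constant on each connected component, so its image is finite. The image contains every $K_n$. Let $r$ be the number of values taken by the $K_n$.

For $k\in F$, let $E_k=\{g\in F:Dg=kg\}$. These are $\mathbb C$-vector spaces, $E_k\cap E_{k'}=0$ for $k\ne k'$, and $f_n\in E_{K_n}$.

**Step 3: some three consecutive $K_n$ are equal.** Suppose not, and put $M=\max(r,5)$. By the pigeonhole principle there are $1\le n<m$ such that $K_{n+j}=K_{m+j}$ for $0\le j\le M$. Put

$$
g_j=f_{m+j}-f_{n+j}\in E_{K_{n+j}}\qquad(0\le j\le M).
$$

By (8), the second differences of $(g_j)$ vanish. So $g_j=a+jb$ with $a,b\in F$.

Since $M+1>r$, two indices $j$ give the same value $k=K_{n+j}$. Hence $a,b\in E_k$, and every $g_j$ lies in $E_k$. By assumption, each of the sets $\{0,1,2\}$ and $\{3,4,5\}$ contains an index $j$ with $K_{n+j}\neq k$. At these two indices $g_j=0$. Therefore $a=b=0$, and

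$$
(f_m,f_{m+1})=(f_n,f_{n+1}).
$$

Now (8) can be run backwards:

$$
f_{j-1}=2f_j-f_{j+1}+D(Df_j/f_j)\qquad(j\ge1). \tag{10}
$$

Applying this $n$ times gives $f_{m-n}=f_0=0$. This contradicts nontermination.

**Step 4: descent.** Choose $n\ge1$ with $K_n=K_{n+1}=K_{n+2}$, and call this value $K$. Then

$$
DK=f_{n+2}-2f_{n+1}+f_n\in E_K.
$$

If $j\ge1$ and $f_j,f_{j+1}\in E_K$, then (10) gives $f_{j-1}\in E_K$. By descent, $DL=f_1\in E_K$. The memberships $DL,DK\in E_K$ are exactly (2). ∎

To finish the proof of Theorem A, let $L\in R$. We must show that $K=Df_1/f_1$ lies in $R$.

Suppose that $K$ has a pole $\pi$. By (P), it is simple and non-invariant. Applying (P) to $K$ shows that $DK$ has a double pole at $\pi$. Since $f_1=DL\in R$, the quotient $g=DK/f_1$ has a pole at $\pi$. So $Dg\ne0$, again by (P). But $DK$ and $f_1$ both lie in $E_K$, so $Dg=0$. This contradiction proves Theorem A. ∎

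Nontermination cannot be dropped. On $R=\mathbb C[e_0,e_1,e_2,f_1,f_2]$, equations (6) with $f_3=0$ define a derivation. For $L=e_0$, the J-fraction is polynomial but not of the form (3). However, such exceptions have bounded length.

**Corollary 3.** *For all $d,\delta\ge1$ there is an $N$ with the following property. If $L$ and all $Dx_i$ have degree at most $\delta$, if $f_1,\dots,f_N\ne0$, and if $e_0,\dots,e_N\in R$, then $(D,L)$ is a Meixner pair.*

*Proof.* Let $X_N$ be the set of non-Meixner pairs satisfying the hypotheses. For such pairs, (8) and (9) give $\deg e_n\le\delta$ and $\deg f_n\le2\delta$ for $n\le N$. Similarly, $K$ in (2) may be taken of degree at most $\delta$. So $X_N$ is constructible, by Chevalley's theorem. The $X_N$ decrease, and their intersection is empty by Theorem A.

Their Zariski closures stabilize at some closed set $Y$, and for large $N$ each $X_N$ contains a dense open subset of $Y$. By Baire's theorem $Y$ is empty. ∎

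## 4. Proof of Theorem B

We use the two classical contraction formulas [1]. If $G$ has S-fraction coefficients $c_i$, and $c_0=0$, then:

- $G$ has the J-fraction $e_n=c_{2n}+c_{2n+1}$, $f_n=c_{2n-1}c_{2n}$.
- If $c_1\ne0$, then $(G-1)/(c_1t)$ has the J-fraction $e'_n=c_{2n+1}+c_{2n+2}$, $f'_n=c_{2n}c_{2n+1}$.

Assume (4), and put $K=u+v$. Then $DL=Lv$ and $DK=2uv$ both lie in $E_K$, so (2) holds. Formula (3) becomes $e_n=L+n(u+v)$ and $f_n=nv(L+(n-1)u)$. This is the contraction of the stated S-fraction.

Conversely, suppose that the $c_i$ are nonzero and have finitely many poles. Then $c_1=L$. Put $v=c_2$, so that $DL=f_1=Lv$. For all $g\in F$ we have $(D+L)(Lg)=L(D+L+v)g$. Hence $(G-1)/(Lt)$ is the series attached to the pair $(D,L+v)$.

Apply Theorem A to $(D,L)$ and Proposition 2 to $(D,L+v)$. We get $K\in R$ and $K'\in F$ with $e_n=L+nK$ and $e'_n=L+v+nK'$. Put $u=K-v$. Since $c_{2n+2}-c_{2n}=e_n'-e_n$ and $c_{2n+1}=e_n-c_{2n}$,

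$$
c_{2n}=nv+\binom n2(K'-K),\qquad c_{2n+1}=L+nu-\binom n2(K'-K).
$$

By (3), their product $f'_n$ has degree at most $2$ in $n$. Hence $K'=K$, and the $c_i$ have the stated form.

Next, $K=D(Lv)/(Lv)=v+Dv/v$ gives $Dv=uv$. Comparing $f_2=2DL+DK$ with $f_2=c_3c_4=2v(L+u)$ gives $DK=2uv$, so $Du=uv$. Finally, $u+v=K$ and $uv=DK/2$ lie in $R$. Since $R$ is integrally closed, $u,v\in R$. ∎

**Corollary 4.** *If the generating function of (1) has a nonterminating S-fraction over $\mathbb C[x]$, then (5) has type I, type III, or type II with $L\mid Q$. Each such pair has a polynomial S-fraction, possibly terminating.*

*Proof.* The homogenized coefficients $y\,c_i(x/y)$ have no pole except possibly $y$. Theorem B gives (4) with $u,v\in\Lambda$ and $Lv\neq0$.

If $v\in\mathbb CL$, we have type I. Otherwise write $u=aL+bv$. Then $Du=uv$ reads $aL+bu=u$, that is, $b(u-v)=0$. If $u=v$, then $DL=vL$ and $Dv=v^2$, which is type III. If $b=0$, then $DL=Lv$ and $Dv=aLv$, which is type II with $Q=Lv$.

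Conversely, (4) holds with $u=v=cL$ in type I, and with $u=v=\ell$ in type III. In type II with $Q=Lm$, it holds with $u=L\,\partial m$ and $v=m\,\partial L$. ∎

For $\sigma=\tau=0$, these three cases give the ten families of [7], grouped as $\{2a,2b,6\}$, $\{5\}$ and $\{1a,1b,3a,3b,4a,4b\}$.

## 5. Proof of Theorem C

By (6), the coefficients $e_n,f_n$ of the pair (5) are homogeneous rational functions of degrees $1$ and $2$. Setting $y=1$ gives the coefficients for (1). Condition (a) therefore says that all $e_n,f_n$ lie in $\mathbb C[x,y]$. Condition (b) says that $e_n\in\Lambda$ for $n\le5$.

Omitting the degree restrictions allows a pole at $y$. If $\sigma=0$, then $y$ is invariant, so by (P) and (8) no such pole occurs. If the fraction does not terminate, Theorem A excludes such a pole in (a). Clearly (a) implies (b).

### (c) implies (a)

We check that $DL$ and $DK$ lie in $E_K$.

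- **Type I.** Both are multiples of $L^2$, and $D(L^2)=2cL^3$.
- **Type II.** Both are multiples of $Q$, and $DQ=Q\,\partial Q$.
- **Type III.** Every quadratic form $q$ satisfies $Dq=2\ell q$.
- **Type IV.** Here $A^2$ is scalar on $\Lambda$. So both are multiples of $\ell^2$, and $D(\ell^2)=2\ell^2A\ell$.
- **Type V.** Here $A^2=c^2$ on $\Lambda$, so $AK=cK$. Any $m\in\Lambda$ with $Am=cm$ satisfies $Dm=c\ell m$ and $D(\ell m)=K\ell m$.

### (b) implies (c)

Assume (b), and suppose that the pair has none of the five types.

Since it is not of type I, both $L$ and $f_1=DL$ are nonzero, and $f_1$ has a linear factor $\ell\notin\mathbb CL$. As $K_1=e_1-e_0$ is a polynomial, $\ell$ is invariant by (P). Thus $\ell$ divides both $DL$ and $D\ell$. Since $L,\ell$ is a basis of $\Lambda$,

$$
D=\ell A
$$

for a linear map $A$ of $\Lambda$. A singular $A$ gives type II, and a scalar $A$ gives type III. So $A$ is invertible and not scalar. The invariant linear forms are the multiples of $\ell$ and the eigenvectors of $A$.

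Put $S_n=e_0+\dots+e_{n-1}$. Then

$$
S_0=0,\quad S_1=L,\quad S_{n+1}=2S_n-S_{n-1}+K_n,\quad f_n=\ell\,AS_n. \tag{11}
$$

Let $1\le n\le5$, and suppose that $S_1,\dots,S_n\ne0$. Then the fraction has not terminated, $K_n$ is a polynomial, and $AS_n$ is invariant by (P). So one of the following holds:

$$
AS_n=\nu S_n\ \text{ and }\ K_n=(A+\nu)\ell;
\qquad\text{or}\qquad
AS_n\in\mathbb C\ell\ \text{ and }\ K_n=2A\ell. \tag{12}
$$

If $\operatorname{tr}A=0$, then $A^{-1}$ is a multiple of $A$, and (12) for $n=1$ gives type V or IV. Hence $\operatorname{tr}A\ne0$. Rescaling $A$ and $\ell$ inversely, we may assume $\operatorname{tr}A=1$. The eigenvalues are then $z$ and $1-z$, with $z\ne0,1$.

Suppose that $\ell$ is an eigenvector. By (12), $L$ is an eigenvector too. The two eigenvalues are distinct because $A$ is not scalar. Then $K_1=\ell$, and $S_2=2L+\ell$ violates (12).

So $A\ell,\ell$ is a basis of $\Lambda$. Write $(p,q)$ for $pA\ell-q\ell$. By the Cayley–Hamilton theorem, the $\nu$-eigenspace is spanned by $(1,1-\nu)$, and $A^{-1}\ell$ is a multiple of $(1,1)$. Thus (12) becomes the following rule.

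> **Rule.** $S_n$ is a multiple of $(1,\xi_n)$, with slope $\xi_n\in\{1,z,1-z\}$. If $\xi_n=1$, then $K_n=(2,0)$. Otherwise $K_n=(1,\xi_n-1)$.

In particular $K_1$ is not parallel to $S_1$. So $S_2=2S_1+K_1$ is nonzero, and $\xi_2\neq\xi_1$. Up to exchanging $z$ and $1-z$, there are three cases. In each, the slope of $S_2$ determines $S_1$, and (11) gives $S_3$.

| Case | $(\xi_1,\xi_2)$ | $S_1$ | $S_2$ | $S_3$ |
|---|---|---|---|---|
| 1 | $(z,1-z)$, $z\neq\frac12$ | $\frac{1-z}{2z-1}(1,z)$ | $\frac{1}{2z-1}(1,1-z)$ | $\frac{1}{2z-1}(3z,\,2-2z-z^2)$ |
| 2 | $(z,1)$ | $\frac{2-z}{2(z-1)}(1,z)$ | $\frac1{z-1}(1,1)$ | $\frac{1}{2(z-1)}(5z-2,\,z^2-2z+4)$ |
| 3 | $(1,z)$ | $\frac z{1-z}(1,1)$ | $\frac2{1-z}(1,z)$ | $\frac1{1-z}(5-2z,\,-z^2+5z-1)$ |

In every case $S_3\ne0$. Its three possible slopes give these equations.

| Case | $\xi_3=z$ | $\xi_3=1-z$ | $\xi_3=1$ |
|---|---|---|---|
| 1 | $(2z-1)(z+1)=0$ | $(2z-1)(z-2)=0$ | $z^2+5z-2=0$ |
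| 2 | $z^2=1$ | $2z^2-3z+2=0$ | $(z-1)(z-6)=0$ |
| 3 | $z^2=1$ | $z^2-4z+2=0$ | $(z-1)(z-6)=0$ |

Discard $z=1$, and $z=\frac12$ in Case 1. Nine possibilities remain, and we continue each by (11).

| Case | $z$ | $S_4$ | $S_5$ |
|---|---|---|---|
| 1 | $-1$ | $\frac{10}3(1,-1)$ | $\frac13(20,-23)$ |
| 1 | $2$ | $\frac13(14,-17)$ | |
| 1 | $z^2+5z-2=0$ | $\frac1{2z-1}(10z-3,\,7z-1)$ | |
| 2 | $-1$ | $(5,-5)$ | $\frac14(37,-41)$ |
| 2 | $2z^2-3z+2=0$ | $\frac1{z-1}(6z-4,\,3-z)$ | |
| 2 | $6$ | $\frac15(37,27)$ | |
| 3 | $-1$ | $(7,-8)$ | |
| 3 | $z^2-4z+2=0$ | $\frac1{1-z}(9-5z,\,3z)$ | |
| 3 | $6$ | $\frac{26}5(1,1)$ | $(11,9)$ |

The last vector in each row is nonzero, and its slope is not in $\{1,z,1-z\}$. This is evident when $z$ is an integer. In the other three rows, drop the scalar prefactor and call the vector $(p,q)$. The values of $q-\xi p$ for $\xi=1,z,1-z$ are:

- Case 1: $2-3z,\quad 60z-21,\quad 22-56z$.
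- Case 2: $7-7z,\quad 9-6z,\quad 1-2z$.
- Case 3: $8z-9,\quad 14z-10,\quad 1-3z$.

None vanishes, because $z\notin\mathbb Q$. So the Rule fails for some $n\le5$ in every case. This contradiction proves (c).

### Sharpness

Take $\mu=(-1,3,1,-1,3,-4)$ and $\sigma=\tau=0$. Then $D=(x+y)(2x\partial_x-y\partial_y)$ and $L=-2x$. At $y=1$, equations (6) give

$$
(e_0,\dots,e_4)=(-2x,\ 2x+1,\ 3x-1,\ 7x,\ 11x+1),
$$

$$
(f_1,\dots,f_5)=(x+1)\cdot(-4x,\ -1,\ 6x,\ 20x,\ 42x-1).
$$

The form $42x-y$ is not invariant, so $e_5$ has a pole at $x=1/42$. ∎

## 6. Proof of Theorem D

For $\sigma=\tau=0$ we have $Dx=xm_1$ and $Dy=ym_2$, where

$$
m_1=(\alpha'+\beta')x+(\alpha+\beta)y,\qquad m_2=\alpha'x+\alpha y.
$$

By Theorem C, it suffices for necessity to go through the five types.

**Type I.** The case $L=0$ is row 0. If $L$ is a nonzero multiple of $x$, then $\alpha+\gamma=\alpha+\beta=0$, which is row 2a. A nonzero multiple of $y$ gives its dual.

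Otherwise $L$ is a nonzero multiple of $x+\kappa y$ with $\kappa\ne0$. Requiring $D(x+\kappa y)\in\mathbb C(x+\kappa y)^2$ gives $\alpha=\kappa(\alpha'+\beta')$ and $\beta=\kappa\beta'$. The form of $L$ then gives $\gamma=\kappa\gamma'$. This is row 6.

**Type II.** The forms $xm_1$ and $ym_2$ are linearly dependent. So $m_2=0$ (row 7a), or $m_1=0$ (its dual), or both forms are multiples of $xy$ (row 1c).

**Type III.** Here $m_1=m_2$, which is row 5.

**Types IV and V.** Having treated type II, we may assume that $\ell\ne0$ and that $A$ is invertible.

If $\ell\in\mathbb Cx$, rescale so that $\ell=x$. Then $x\mid m_2$, so $\alpha=0$. Since $A$ has trace zero, $Ax=ax+by$ and $Ay=-ay$ with $a\neq0$. Thus $(\alpha,\beta,\alpha',\beta')=(0,b,-a,2a)$. The form $L$ is a multiple of $A\ell=ax+by$, or of one of the eigenvectors $2ax+by$ and $y$. These are rows 9a, 10 and 11. The case $\ell\in\mathbb Cy$ gives their duals.

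Otherwise $x\mid Ax$ and $y\mid Ay$. Rescale so that $Ax=x$ and $Ay=-y$, and write $\ell=ax+by$. Then $(\alpha,\beta,\alpha',\beta')=(-b,2b,-a,2a)$. The form $L$ is a multiple of $ax-by$, of $x$, or of $y$. These are row 12, row 13 and the dual of row 13.

Conversely, a generic member of each row has the type from which it was derived, with the listed $K$. The identities (2) are polynomial in the parameters of the row, so they hold on the whole row. Theorem A now gives the J-fraction. ∎

## 7. Consequences for T-fractions

For row 9a, formula (3) reads

$$
e_n=(\kappa+2n+1)(ax+b),\qquad f_n=n(\kappa+n)a^2x^2 .
$$

This and its dual are the J-fractions conjectured in [7, §5.2.2]. As noted there, they are equivalent to the conjectured T-fractions.

More generally, consider a T-fraction $1/(1-d_1t-c_1t/(1-d_2t-\cdots))$ with all $d_{2n}=0$. With $c_0=0$, it equals the J-fraction with $e_n=c_{2n}+c_{2n+1}+d_{2n+1}$ and $f_n=c_{2n-1}c_{2n}$ [7, §4.1]. In Theorem D every $f_n$ has degree at most $2$, so it is a product of two polynomials of degree at most $1$. Hence Theorem D also classifies the GKP recurrences that have a polynomial T-fraction with all $d_{2n}=0$, and the coefficients can always be chosen affine in $x$. Affine T-fractions with unrestricted $d_{2n}$ are not classified here.
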